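\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thmstar}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\numberwithin{equation}{subsection}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\calI}{\mathscr{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\longrightarrow}
\newcommand{\mumin}{\mu_{\min}}

\title{The regularity of curves of given genus}
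\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest genus of a smooth non-degenerate complex curve of
degree $d$ in $\PP^r$ whose Castelnuovo--Mumford regularity is at least $m$,
for every $m$ and every $d\geq r^6$. The answer interpolates between
Castelnuovo's bound for the genus and the bound of Gruson, Lazarsfeld and
Peskine for the regularity. In $\PP^3$ it holds for $d\geq 48$, and says that
a curve of regularity $m>d/2+1$ has genus at most $(m-1)(d-m-1)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this article we find the optimal bound for the regularity of a smooth
projective curve in terms of its degree and its genus, when the degree is large
compared to the dimension of the ambient space. The extremal curves lie on
rational normal scrolls, apart from a short range where curves on irrational
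ruled surfaces do better.

Let $X\subset\PP^r$, with $r\geq 3$, be a smooth, irreducible and
non-degenerate complex curve of degree $d$ and genus $g$. Its regularity
controls both the degrees of its equations and the degree from which on
hypersurfaces cut out complete linear series. Castelnuovo \cite{Castelnuovo}
studied these series and obtained bounds for the genus and for the regularity.
His bound for the genus is sharp. The sharp bound for the regularity,
\[
\reg X\leq d-r+2,
\]
is the theorem of Gruson, Lazarsfeld and Peskine \cite{GLP}.

The two bounds are attained by very different curves. For $d>r+1$ the curves
of maximal regularity are rational \cite{GLP}, whereas the curves of maximal
genus have regularity close to
\[
m_0=\left\lceil \frac{d-1}{r-1}\right\rceil+1 .
\]
This raises the problem of how large the regularity can be when the genus is
given. The answer is known at both ends. Noma \cite{Noma} showed that, except
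for certain linearly normal curves, the bound of \cite{GLP} can be lowered by
$\min(g,r-2)$. A curve of large degree with $g>d^2/2r$ lies on a surface of
minimal degree \cite{GP, Harris}, and there the regularity can be computed. To
our knowledge the optimal bound was not known in the range in between, which
contains most values of the genus.

To state our result we put
\[
G(a)=(a-1)(d-1)-\binom a2(r-1).
\]
This is Castelnuovo's sum $\sum_{i\geq1}(d-1-i(r-1))$, broken off after $a-1$
terms. We prove the following (see Theorem \ref{main}).

\begin{thmstar}
Assume that $d\geq r^6$, or that $r=3$ and $d\geq 48$. Let $m_0<m\leq d-r+2$,
and write $d-m=a(r-2)+\eps$ with $0\leq\eps<r-2$. The largest genus of a
smooth, irreducible and non-degenerate curve of degree $d$ in $\PP^r$ with
regularity at least $m$ is
\[
\begin{cases}
\eps & \text{if } a=1,\\
d-r+\max(0,\lfloor \eps/2\rfloor-1) & \text{if } a=2,\\
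G(a) & \text{if } a\geq 3.
\end{cases}
\]
For $a\geq 3$ every curve attaining the maximum lies on a smooth rational
normal surface scroll.
\end{thmstar}

For $m\leq m_0$ the maximum is Castelnuovo's bound, and for $m>d-r+2$ there are
no such curves, so all values of $m$ are accounted for. The upper bound for
$a=1$ is Noma's result. For space curves the theorem reads
\[
\reg X\leq \frac d2+\max\Bigl(1,\sqrt{(d/2-1)^2-g}\,\Bigr).
\]

The proof rests on the construction in \cite{GLP}, where the ideal of $X$ is
compared with the $0^\mathrm{th}$ Fitting ideal of a line bundle on $X$ having
a linear presentation. It turns the problem into one about the restricted
tangent bundle $T_{\PP^r}(-1)|_X$. For rational curves the outcome is a bound
in terms of the splitting type of this bundle, which was exploited by L'vovsky
\cite{Lvovsky}. In higher genus we use the Harder--Narasimhan filtration. The
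difficulty, discovered by Raynaud \cite{Raynaud}, is that slopes do not
determine the cohomology of a general twist of a bundle. The discrepancy is
however bounded in terms of the rank alone, see Appendix \ref{app}. This
suffices to produce a quotient of small slope, and thereby a map from $X$ to a
Grassmannian. The main step is to show that, for a curve with $g\geq G(a)$
outside the surfaces of minimal degree, this map has degree exactly $a$ onto a
curve of small genus. The sharp bound is then read off from the covering.

Curves of nearly maximal regularity have also been studied through their
multisecant lines, see \cite{GLP, dAlmeida}. Our examples do have such lines,
but the proof of the upper bound does not construct any. The assumption on the
degree serves to absorb the discrepancy mentioned above, and we do not know how
far it can be relaxed. We do not treat singular curves or positive
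characteristic.

\section{Curves on scrolls}

Here we fix the notation, recall Castelnuovo's estimates, and settle the case
of curves on surfaces of minimal degree. We also construct the curves that
attain the bounds.

\subsection{Conventions}
The ground field is $\mathbb C$, and curves are smooth, projective and
irreducible. Throughout, $X\subset \PP^r$ is a non-degenerate curve of degree
$d$ and genus $g$, where $r\geq3$. We write $V=H^0(\PP^r,\calO(1))$ and
\[
c=r-2.
\]
The curve $X$ is \emph{$n$-regular} if $H^1(\calI_X(n-1))=0$ and
$H^1(\calO_X(n-2))=0$, and $\reg X$ is the least positive $n$ with this
property. The ideal of $X$ is generated in degrees at most $\reg X$. Hence
$\reg X\geq n$ if some line meets $X$ in a scheme of length $n$.

\subsection{Castelnuovo's estimates}\label{castelnuovo}
For $i\geq 0$ one has
\begin{equation}\label{growth}
h^0(\calO_X(i))-h^0(\calO_X(i-1))\geq \min\bigl(d,\,i(r-1)+1\bigr),
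\end{equation}
see \cite[Chapter III, \S2]{ACGH}. It follows that $H^1(\calO_X(n))=0$ for
$n\geq m_0-2$. The same estimate shows that a curve of genus $h$, carrying a
birational linear series of degree $e$ and dimension at least $s\geq 2$,
satisfies
\begin{equation}\label{genusbound}
h\leq \sum_{i\geq 1}\max\bigl(0,\,e-1-i(s-1)\bigr).
\end{equation}
If $X$ attains this bound, with $e=d$ and $s=r$, then \eqref{growth} is an
equality for all $i$. Then $H^1(\calO_X(m_0-3))\neq0$, so $\reg X\geq m_0$.

We will also use the theorem that for $d\geq 2r+3$ a curve which lies on no
surface of degree $r-1$ has genus
\begin{equation}\label{halphen}
g\leq \frac{d^2}{2r}.
\end{equation}
This is a weak form of the bound of Halphen \cite{GP} for $r=3$, and of
Eisenbud and Harris \cite[Theorem 3.15]{Harris} in general.

\subsection{The numbers $a$ and $\eps$}\label{numbers}
From now on $m$ is an integer with $m_0<m\leq d-c$, and
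\[
d-m=ac+\eps,\qquad 0\leq \eps<c.
\]
So $a\geq1$. From $(r-1)m\geq d-1+2(r-1)$ we get $c(m-a)\geq (r-1)m-d>2c$.
Therefore
\begin{equation}\label{three}
m-a\geq 3\qquad\text{and}\qquad d-a(r-1)=m-a+\eps\geq 3 .
\end{equation}
We regard $G(x)=(x-1)(d-1)-\binom x2(r-1)$ as a quadratic polynomial in a real
variable. It has its maximum at $x_0=\frac{d-1}{r-1}+\frac12$, and we have
$a<x_0<m$. Note that $G(1)=0$, that $G(2)=d-r$, and that
\begin{equation}\label{step}
G(i+1)-G(i)=d-1-i(r-1).
\end{equation}

\begin{prop}\label{minimal}
Assume that $\reg X\geq m$, and that $X$ lies on an irreducible surface $S$ of
degree $r-1$. Then $S$ is a smooth rational normal scroll, and $g\leq G(a)$.
\end{prop}

\begin{proof}
Put $n=m-2$. As $H^1(\calO_X(m-3))=0$ and $X$ is not $(m-1)$-regular, we have
$H^1(\calI_X(n))\neq0$. The surface $S$ is a rational normal scroll, possibly a
cone, or the Veronese surface \cite{EH}. The last case is excluded, because all
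curves on the Veronese surface are projectively normal.

So $S$ is the image of $\Sigma=\PP(\calO(e)\oplus\calO(r-1-e))$ for some
$0\leq e\leq (r-1)/2$. Let $H$ be the hyperplane class and $F$ the class of a
fibre. We identify $X$ with its strict transform, of class $\alpha H+bF$. Then
$d=\alpha(r-1)+b$. The canonical class is $-2H+(r-3)F$, and adjunction gives
$g=G(\alpha)$. If $e=0$, then $b$ is the multiplicity of $X$ at the vertex, so
$b$ is $0$ or $1$.

The forms of degree $n$ map onto $H^0(\Sigma,nH)$, and $H^1(\Sigma,nH)=0$. Thus
\[
H^1(\calI_X(n))=H^1(\Sigma,(n-\alpha)H-bF).
\]
By pushing down to $\PP^1$, after Serre duality if $n<\alpha$, we see that this
group can be non-zero only in the two cases
\begin{enumerate}
\item $n\geq\alpha$ and $(n-\alpha)e\leq b-2$,
\item $n\leq \alpha-2$ and $(\alpha-n-2)e\leq -b-r+1$.
\end{enumerate}
Neither is possible for $e=0$, so $S$ is smooth. In the first case
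$m\leq \alpha+b=d-\alpha c$. Hence $\alpha\leq a$, and $G(\alpha)\leq G(a)$.
In the second case $\alpha\geq m>x_0$, so $G(\alpha)\leq G(m)$. By
\eqref{three} we have
\[
(r-1)(m+a-2x_0)=(r-3)(m-a-1)-2\eps\geq 0 .
\]
Thus $m$ is at least as far from $x_0$ as $a$ is, and $G(m)\leq G(a)$.
\end{proof}

\begin{ex}\label{ex-scroll}
Take the scroll with $e=1$, and put $b=d-a(r-1)$. The class $aH+bF$ is very
ample by \eqref{three}. A general member is a non-degenerate curve of degree
$d$ and genus $G(a)$. It meets a directrix line in $a+b=d-ac\geq m$ points, so
its regularity is at least $m$.
\end{ex}

\begin{ex}\label{ex-one}
Let $a=1$. Take a curve $X$ of genus $\eps$ and a line bundle $B$ of degree
$c+\eps\geq 2\eps+1$. It is very ample and non-special, with $r-1$ sections.
Let $Z$ be a divisor consisting of $m$ distinct points. As $H^1(B)=0$, there
are two sections of $B(Z)$ that map $Z$ to $m$ distinct points of $\PP^1$.
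Together with the subspace $H^0(B)\subset H^0(B(Z))$ they define a map
$X\ra\PP^r$. It sends $Z$ injectively to a line, and embeds $X\setminus Z$ in
the complement of that line. It is an immersion along $Z$, since a general
element of $H^0(B)$ vanishes simply there. We obtain a curve of degree $d$ and
genus $\eps$ with an $m$-secant line.
\end{ex}

\begin{ex}\label{ex-two}
Let $a=2$ and $d\geq 4r$, and assume that $h=\lfloor\eps/2\rfloor$ is at least
$2$. Take a hyperelliptic curve $Y$ of genus $h$, with hyperelliptic line
bundle $A$, and a line bundle $B$ of degree $c+h\geq 2h+1$. On the ruled
surface $p\colon\PP(A\oplus B)\ra Y$ the tautological class $H$ has $H^2=r+h$,
and it defines a morphism to $\PP^r$. The section $\sigma$ given by the
quotient $A$ is mapped two-to-one onto a line, and the complement of $\sigma$
is embedded in the complement of the line.

Let $D$ be a divisor on $Y$ of degree $d-2(r+h)\geq 2h+1$. Then $2H+p^*D$ is
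very ample. A general member $X$ meets $\sigma$ transversally in
$d-2c-2h\geq m$ points. No two of these are conjugate, since each of the
$\infty^1$ conjugate pairs imposes two conditions on the linear system. Hence
$X$ is embedded in $\PP^r$, as a non-degenerate curve of degree $d$ and
regularity at least $m$. By adjunction its genus is $d-r+h-1$.
\end{ex}

\section{General twists}

In this section we bound the regularity by a numerical invariant of the
restricted tangent bundle, and we collect lower bounds for this invariant. The
letter $Y$ denotes a curve of genus $h$.

\subsection{Slopes}\label{slopes}
For a non-zero vector bundle $E$ on $Y$ we let $\mumin(E)$ be the smallest
slope of a non-zero quotient bundle. In characteristic zero, semistability is
preserved by tensor products and by finite pull-back
\cite[Section 6.4]{Lazarsfeld}. Consequently $\mumin$ is additive on tensor
products, we have $\mumin(\Lambda^iE)\geq i\,\mumin(E)$, and
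$\mumin(\pi^*E)=\deg(\pi)\,\mumin(E)$ for a finite map $\pi$ of curves.

\begin{defn}
Let $E$ be a non-zero vector bundle on $Y$. We denote by $\vartheta(E)$ the
largest integer $j$ such that $H^0(E^\vee\otimes N)=0$ for some line bundle $N$
with $\chi(N)=j$.
\end{defn}

By semicontinuity the vanishing then holds for a general $N$ of any given Euler
characteristic $j\leq\vartheta(E)$. For a line bundle $\vartheta$ is the
degree. If $E$ is filtered by subbundles, then $\vartheta(E)$ is at least the
minimum of $\vartheta$ over the graded pieces. The Riemann--Roch theorem gives
$\vartheta(E)\leq\mumin(E)$. The following estimate in the other direction is
proven in Appendix \ref{app}.

\begin{prop}\label{raynaud}
We have $\vartheta(E)\geq \mumin(E)-\frac12(\rk E-1)$.
\end{prop}

\subsection{The restricted tangent bundle}
Let $T=T_{\PP^r}(-1)|_X$. This bundle has rank $r$ and degree $d$, and it sits
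in the Euler sequence
\[
0\ra\calO_X(-1)\ra V^\vee\otimes\calO_X\ra T\ra 0 .
\]
We need \cite[Proposition 1.2]{GLP}, which states: \emph{if $A$ is a line
bundle on $X$ with $H^1(\Lambda^2T^\vee\otimes A)=0$, then $X$ is
$h^0(A)$-regular.} We use it in the following form.

\begin{prop}[Gruson--Lazarsfeld--Peskine]\label{glp}
We have $\reg X\leq d-\vartheta(\Lambda^cT)$.
\end{prop}

\begin{proof}
Let $N$ be general with $\chi(N)=\vartheta(\Lambda^cT)$, and put
$A=\omega_X(1)\otimes N^{-1}$. As $\Lambda^cT^\vee\cong(\Lambda^2T)(-1)$, the
group $H^1(\Lambda^2T^\vee\otimes A)$ is dual to
$H^0(\Lambda^cT^\vee\otimes N)=0$. The number $\chi(A)=d-\chi(N)$ is positive,
because $\Lambda^cT$ has slope $cd/r$. As $A$ is general, $h^0(A)=\chi(A)$.
\end{proof}

\subsection{Strictly generated bundles}
We call a vector bundle $E$ \emph{strictly generated} if it is globally
generated and $H^0(E^\vee)=0$. The property passes to quotient bundles. The
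bundle $T$ has it, since $X$ is non-degenerate. The next lemma is standard; its
first part is the filtration used in \cite{GLP}.

\begin{lemma}\label{generated}
Let $E$ be a strictly generated bundle of rank $q\geq1$ on $Y$.
\begin{enumerate}
\item It has a filtration whose graded pieces are line bundles of positive
degree.
\item We have $h^0(\det E)\geq q+1$.
\item We have $\deg E\geq q+\min(h,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $E$ is not trivial, $h^0(E)>q$. So some non-zero section has a zero, and
it spans a line subbundle of positive degree. The first assertion follows by
induction on $q$. The bundle $E$ is generated by $q+1$ general sections, and
dualising gives an exact sequence
$0\to E^\vee\to\calO_Y^{q+1}\to\det E\to0$. This proves the second assertion.
The third follows from the second, by Riemann--Roch if $\det E$ is non-special
and by Clifford's theorem otherwise.
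\end{proof}

The last two lemmas of this section are needed only for $a\leq 2$, where
Proposition \ref{raynaud} is too crude.

\begin{lemma}\label{pencil}
Assume that $h\geq1$. Let $Q$ be a strictly generated quotient of
$V^\vee\otimes\calO_Y$ of rank $c+1$, with kernel $E^\vee$. If
$H^0(E^\vee)=0$, then $\vartheta(\Lambda^cQ)\geq c+\min(h,c)$.
\end{lemma}

\begin{proof}
We have an exact sequence $0\to Q^\vee\to V\otimes\calO_Y\to E\to0$, where $E$
has rank two, and $V$ injects into $H^0(E)$. Put $e=\deg Q$, and let $u(j)$ be
the value of $h^1(Q^\vee\otimes P)$ for a general line bundle $P$ with
$\chi(P)=j$. As $\Lambda^cQ^\vee\cong Q\otimes(\det Q)^{-1}$, Serre duality
shows that $u(j)=0$ implies $\vartheta(\Lambda^cQ)\geq e-j$. Twisting by a
general point lowers a non-zero $h^1$, so $u(2+u(2))=0$. For any $P$ with
$\chi(P)=2$ we have $u(2)\leq h^0(Q^\vee\otimes P)+e-2(c+1)$, and therefore
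\[
\vartheta(\Lambda^cQ)\geq e-2-u(2)\geq 2c-h^0(Q^\vee\otimes P).
\]

We take $P=\calO_Y(Z)$, where $Z$ consists of $h+1$ general points. Then $|P|$
is a pencil without base points. Let $s_0,s_1$ be a basis of sections, with
$s_0$ vanishing on $Z$. A section of $Q^\vee\otimes P$ is a pair $v_0,v_1\in V$
with $v_0s_0+v_1s_1=0$ in $H^0(E\otimes P)$. The pair is determined by $v_1$,
and $v_1$ vanishes on $Z$ as a section of $E$.

The fibres of $E$ give a family of lines in $\PP^r$. They do not lie in a
plane, because $V$ injects into $H^0(E)$. They have no common point, because
$H^0(E^\vee)=0$. So two general lines of the family are disjoint, and the first
two points of $Z$ impose four conditions on $V$. Each further point imposes at
least one more condition, as long as non-zero sections remain. As
$\dim V=c+3$, we find $h^0(Q^\vee\otimes P)\leq\max(0,c-h)$.
\end{proof}

\begin{lemma}\label{double}
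Let $\pi\colon X\ra Y$ have degree two, and let $E$ be a vector bundle on $Y$.
Then $\vartheta(\pi^*E)\geq2\vartheta(E)$.
\end{lemma}

\begin{proof}
The number $b=-\deg\pi_*\calO_X=g-2h+1$ is non-negative. Let $x\in X$ be a
point where $\pi$ is unramified. The bundle $\pi_*\calO_X(bx)$ has degree zero,
and its section $1$ vanishes nowhere, as the divisor $bx$ contains no fibre. So
this bundle is an extension of a line bundle $\xi$ of degree zero by $\calO_Y$.
Let $P$ be general on $Y$ with $\chi(P)=\vartheta(E)$, and put
$N=(\pi^*P)(bx)$. Then $\pi_*N$ is an extension of $P\otimes\xi$ by $P$, and
each of these two line bundles is general. Hence $\chi(N)=2\vartheta(E)$ and
$H^0(\pi^*E^\vee\otimes N)=H^0(E^\vee\otimes\pi_*N)=0$.
\end{proof}

\section{The genus of a covering}

We now bound the genus of $X$ in the presence of a finite map
$\pi\colon X\ra Y$. Its degree is called $\alpha$, and $Y$ has genus $h$. The
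bound depends on the position of the fibres in $\PP^r$. The first lemma is a
variant of the Castelnuovo--Severi inequality.

\begin{lemma}\label{cover}
Assume that $\alpha(r-1)\leq d$. Then $g\leq G(\alpha)+\alpha h$. If the
general fibre of $\pi$ is not contained in a line, then
$g\leq G(\alpha-1)+\alpha h$.
\end{lemma}

\begin{proof}
Put $j=\alpha$ in the first case and $j=\alpha-1$ in the second. The $\alpha$
points of a general fibre impose independent conditions on forms of degree
$j-1$, as one sees by using products of linear forms. So there is a map
$\calO_Y^\alpha\ra\pi_*\calO_X(j-1)$ with torsion cokernel, and
$h^1(\calO_X(j-1))\leq\alpha h$. By \eqref{growth} we have
$h^0(\calO_X(j-1))\geq j+\binom j2(r-1)$. The Riemann--Roch theorem for
$\calO_X(j-1)$ now gives $g\leq G(j)+\alpha h$.
\end{proof}

\begin{defn}
A \emph{ruling} of $\pi$ is a rank two quotient bundle $E$ of
$V\otimes\calO_Y$ such that the map $V\otimes\calO_X\ra\calO_X(1)$ factors
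through $\pi^*E$.
\end{defn}

For a ruling the space $V$ injects into $H^0(E)$. The image of
$\PP(E)\ra\PP^r$ is a surface of degree at most $\deg E$ that contains $X$.

\begin{lemma}\label{cone}
If $E$ is a ruling with $H^0(E^\vee)\neq0$, then $\alpha\deg E\geq d-1$.
\end{lemma}

\begin{proof}
A non-zero map $E\ra\calO_Y$ is surjective, with kernel $\det E$. The elements
of a hyperplane $V_0\subset V$ are sections of this kernel. So the map
$\pi^*\det E\ra\calO_X(1)$ is non-zero, and its divisor of zeros, of degree
$d-\alpha\deg E$, lies in the base scheme of $V_0$. That scheme is the
intersection of $X$ with a point of $\PP^r$, and has length at most one.
\end{proof}

\begin{prop}\label{collinear}
Assume that $\alpha\geq2$, that the general fibre of $\pi$ is contained in a
line, and that $X$ lies on no surface of degree $r-1$. If $h\geq1$, assume also
that $2h\leq r$ and $\alpha(r+h)\leq d-1$. Then
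\[
g\leq G(\alpha)+\alpha h-\binom\alpha2(h+1).
\]
\end{prop}

\begin{proof}
The image $E$ of $V\otimes\calO_Y\ra\pi_*\calO_X(1)$ is a ruling. The natural
map $\Sym^{\alpha-1}E\ra\pi_*\calO_X(\alpha-1)$ is generically an isomorphism.
Comparing Euler characteristics we obtain
\[
g\leq(\alpha-1)(d-1)+\alpha h-\binom\alpha2\deg E .
\]
It remains to show that $\deg E\geq r+h$. For $h=0$ this holds because $X$ lies
on no surface of degree $r-1$. For $h\geq 1$ and $H^0(E^\vee)\neq0$ it follows
from Lemma \ref{cone}.

Let then $h\geq1$ and $H^0(E^\vee)=0$. As $h^0(E)\geq r+1>2h$, the bundle $E$
does not embed in $\omega_Y\oplus\omega_Y$. So if $\Hom(E,\omega_Y)$ is
non-zero, all its elements factor through one quotient line bundle $A$ of $E$.
This line bundle is effective and non-trivial, and $\omega_Y$ has no base
points. Thus $h^1(E)=h^0(\omega_Y\otimes A^{-1})\leq h-1$. The bound
$h^1(E)\leq h-1$ also holds if $\Hom(E,\omega_Y)=0$, and we get
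$\deg E=h^0(E)-h^1(E)+2h-2\geq r+h$.
\end{proof}

\section{The maximal genus}

This section contains the proof of the main theorem. We first show that a curve
of large regularity and large genus is a covering of degree $a$ of a curve of
small genus.

\subsection{The bound on the degree}\label{constants}
Put
\begin{gather*}
\beta=c-1+\frac12\Bigl(\binom r2-1\Bigr)=\frac{r^2+3r-14}4,\\
\gamma=(r-1)(\beta+1)+(r+1)\Bigl(\beta+\frac{\beta^2}2\Bigr),\qquad
d_0(r)=(r+1)\max(4r,\gamma).
\end{gather*}
For $r=3$ we have $\beta=1$, $\gamma=10$ and $d_0(3)=48$. In general
$1\leq\beta\leq r^2/3$, from which one gets $d_0(r)<r^6$. We also note that
$\gamma\geq r\beta+2$ and $\gamma\geq 2(r-1)$.

\begin{lemma}\label{room}
Assume that $d\geq d_0(r)$, that $g\geq G(a)$, and that $X$ lies on no surface
of degree $r-1$. Then $d-ra\geq\gamma$.
\end{lemma}

\begin{proof}
Put $x=d/(r+1)$. As $x\geq 4r$, we have
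\[
G(x)-\frac{d^2}{2r}=\frac x2\Bigl(\frac{r-1}r\,x-(r+5)\Bigr)+1>0 .
\]
By \eqref{halphen} it follows that $G(a)<G(x)$. Since $G$ is increasing up to
$x_0$ and $a<x_0$, this forces $a<x$. Hence $d-ra>x\geq\gamma$.
\end{proof}

\begin{prop}\label{structure}
In the situation of Lemma \ref{room}, assume moreover that $\reg X\geq m$. Then
there is a map $\pi\colon X\ra Y$ of degree $a$ onto a curve whose genus $h$
satisfies
\[
ah\leq\eps\quad\text{if } a\leq2,\qquad\qquad
ah<\tfrac32(r-1)\quad\text{if } a\geq3 .
\]
\end{prop}

\begin{proof}
Let $T'\subset T$ be the step of the Harder--Narasimhan filtration that
collects the slopes greater than $a+\beta$. Put $Q=T/T'$, and let $q$ be its
rank. Then $\deg Q\leq q(a+\beta)$. By Lemma \ref{room} we have
$d\geq r(a+\beta)+2$, so
\begin{equation}\label{small}
q\leq r-1\qquad\text{and}\qquad \deg Q<d-1 .
\end{equation}

Assume for the moment that $q\geq1$. The quotient $V^\vee\otimes\calO_X\ra Q$
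defines a non-constant map from $X$ to a Grassmannian. Let $Y$ be the
normalisation of the image, let $h$ be its genus, and let $\alpha$ be the
degree of the induced map $\pi\colon X\ra Y$. Then $Q=\pi^*Q_Y$ for a strictly
generated quotient $Q_Y$ of $V^\vee\otimes\calO_Y$, and the linear series
$|\det Q_Y|$ is birational.

\smallskip
\emph{The degree $\alpha$ is at least $a$.}
Suppose that $t=a-\alpha$ is positive. We claim that
\begin{equation}\label{hbound}
\alpha h\leq (r-1)(t+\beta)+\frac{r+1}2(t+\beta)^2 .
\end{equation}
We may assume that $h\geq 1$. Then $|\det Q_Y|$ has dimension at least
$s=\max(q,2)$, by Lemma \ref{generated} and birationality. With $u=\deg Q_Y-s$
the bound \eqref{genusbound} gives
\[
h\leq\sum_{i\geq0}\max\bigl(0,\,u-i(s-1)\bigr)\leq u+\frac{u^2}{2(s-1)} .
\]
We have $0\leq\alpha u\leq q(t+\beta)$ and $q^2/(s-1)\leq q+2\leq r+1$, and
\eqref{hbound} follows. On the other hand \eqref{step} gives
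\[
G(a)-G(\alpha)=\sum_{l=1}^t\bigl(d-1-(a-l)(r-1)\bigr)
\geq t\bigl(d-a(r-1)\bigr)+\frac{r-1}2\,t^2 .
\]
Subtracting, and using $1\leq t<a$, we obtain
\[
G(a)-G(\alpha)-\alpha h\geq t\bigl(d-a(r-1)-t-\gamma\bigr)>t(d-ra-\gamma)\geq0 .
\]
By Lemma \ref{cover} this means that $g<G(a)$, contrary to our assumption. So
$\alpha\geq a$. By Lemma \ref{generated} the bundle $Q$ is filtered by line
bundles of degree at least $\alpha$. In particular $\mumin(Q)\geq a$.

\smallskip
\emph{The rank $q$ is $c$ or $c+1$, and $\alpha=a$.}
We now allow $q=0$ again. The bundle $\Lambda^cT$ has a filtration with graded
pieces $W_i=\Lambda^iQ\otimes\Lambda^{c-i}T'$, each of rank at most
$\binom r2$. If $i<c$ and $W_i\neq0$, then $\mumin(W_i)>ac+\beta$ by
\ref{slopes}. Proposition \ref{raynaud} and the choice of $\beta$ give
\[
\vartheta(W_i)>ac+c-1\geq d-m .
\]
But $\vartheta(\Lambda^cT)\leq d-m$ by Proposition \ref{glp}. Therefore the
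remaining piece $W_c=\Lambda^cQ$ is non-zero, and
\begin{equation}\label{key}
\vartheta(\Lambda^cQ)\leq d-m=ac+\eps<(a+1)c .
\end{equation}
So $q$ is $c$ or $c+1$, and the map $\pi$ is defined. The bundle $\Lambda^cQ$
is filtered by line bundles of degree at least $\alpha c$. Hence \eqref{key}
gives $\alpha\leq a$, and so $\alpha=a$.

\smallskip
\emph{The genus of $Y$ for $a\geq3$.}
Applying Lemma \ref{generated} to the quotients of $Q_Y$ we find that
$\mumin(Q_Y)\geq1+\min(h,c+1)/(c+1)$. The rank of $\Lambda^cQ$ is at most
$c+1$. By \ref{slopes} and Proposition \ref{raynaud} we get
\[
\vartheta(\Lambda^cQ)\geq ac\Bigl(1+\frac{\min(h,c+1)}{c+1}\Bigr)-\frac c2 .
\]
Together with \eqref{key} this gives $a\min(h,c+1)<\frac32(c+1)$. As $a\geq3$
the minimum equals $h$, and we have the stated bound.

\smallskip
\emph{The genus of $Y$ for $a\leq2$.}
We may assume that $h\geq1$. We claim that
$\vartheta(\Lambda^cQ_Y)\geq c+\min(h,c)$. For $q=c$ this is the last assertion
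of Lemma \ref{generated}. For $q=c+1$ the dual $E$ of the kernel of
$V^\vee\otimes\calO_Y\ra Q_Y$ is a ruling of $\pi$, because $Q$ is a quotient
of $T$. It satisfies $\alpha\deg E=\deg Q<d-1$ by \eqref{small}. So
$H^0(E^\vee)=0$ by Lemma \ref{cone}, and the claim is Lemma \ref{pencil}. Using
Lemma \ref{double} if $a=2$, we conclude that
$\vartheta(\Lambda^cQ)\geq ac+a\min(h,c)$. By \eqref{key} we have
$a\min(h,c)\leq\eps<c$, and thus $ah\leq\eps$.
\end{proof}

\begin{thm}\label{main}
Let $r\geq3$ and $d\geq d_0(r)$. Let $m_0<m\leq d-r+2$, and write
$d-m=a(r-2)+\eps$ with $0\leq\eps<r-2$. The largest genus of a non-degenerate
curve $X\subset\PP^r$ of degree $d$ with $\reg X\geq m$ is $\eps$ if $a=1$, it
is $G(2)+\max(0,\lfloor\eps/2\rfloor-1)$ if $a=2$, and it is $G(a)$ if
$a\geq3$. For $a\geq3$ every curve attaining the maximum lies on a smooth
rational normal surface scroll.
\end{thm}

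\begin{proof}
The stated values are attained by the curves of Examples \ref{ex-scroll},
\ref{ex-one} and \ref{ex-two}. Let $X$ be a curve with $\reg X\geq m$ and
$g\geq G(a)$. If it lies on a surface of degree $r-1$, then Proposition
\ref{minimal} applies. So assume that it lies on no such surface, and let
$\pi\colon X\ra Y$ be the map of Proposition \ref{structure}. If $a=1$, then
$g=h\leq\eps$.

Let $a\geq2$. In both cases of Proposition \ref{structure} we have $2h\leq r$
and $ah<\frac32(r-1)$. By \eqref{step} and Lemma \ref{room},
\[
G(a)-G(a-1)\geq d-ra\geq\gamma>ah .
\]
So the second part of Lemma \ref{cover} shows that the general fibre of $\pi$
is contained in a line. If $h\geq1$, then $a<\frac32r$, and hence
$a(r+h)<\frac94r^2<d-1$. Thus Proposition \ref{collinear} applies, and gives
\[
g\leq G(a)+ah-\binom a2(h+1).
\]
For $a=2$ the right-hand side is $G(2)+h-1$, where $h\leq\lfloor\eps/2\rfloor$.
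For $a\geq3$ it is smaller than $G(a)$, so this case does not occur. This
proves the upper bound as well as the last assertion.
\end{proof}

\begin{cor}
Assume that $d\geq d_0(r)$, and let $n$ be an integer with
$3\leq n\leq\frac{d-1}{r-1}$. If $g>G(n)$, then
\[
\reg X\leq\max\bigl(m_0,\;d-(n+1)(r-2)\bigr).
\]
\end{cor}

\begin{proof}
Otherwise Theorem \ref{main} applies to $m=\reg X$, which is at most $d-r+2$ by
\cite{GLP}, and we have $a\leq n$. The bounds for $a\leq2$ are smaller than
$G(3)$, and $G$ is increasing up to $n$. So $g\leq G(n)$.
\end{proof}

\begin{cor}
Let $X\subset\PP^3$ be a non-degenerate curve of degree $d\geq48$ and
regularity $m>d/2+1$. Then $g\leq(m-1)(d-m-1)$, and equality holds for curves
of type $(m,d-m)$ on a smooth quadric.
\end{cor}

\begin{proof}
Here $m_0=\lfloor d/2\rfloor+1$, $a=d-m$ and $\eps=0$, and
$G(a)=(a-1)(d-a-1)$.
\end{proof}

\begin{rem}
The correction for $a=2$ is non-zero only if $\eps\geq4$, so it first appears
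in $\PP^7$. There the curves of Example \ref{ex-two}, which are double covers
of a curve of genus two, have regularity at least $d-14$ and genus $d-6$. On
rational normal scrolls the same regularity allows only genus $d-7$.
\end{rem}

\appendix

\section{Sections of a general twist}\label{app}

The purpose of this appendix is to prove Proposition \ref{raynaud}. The study
of sections of a general twist of a vector bundle, including estimates that
depend only on the rank, is due to Raynaud \cite{Raynaud}. We give a direct
argument for the form that we need.

\subsection{The subbundle spanned by the sections}
Let $E$ be a non-zero vector bundle on a curve $Y$ of genus $h$, and put
$F=E^\vee$. Let $J_j$ be the variety of line bundles with Euler characteristic
$j$, and let $f(j)$ be the minimum of $h^0(F\otimes N)$ for $N\in J_j$. We let
$U_j\subset J_j$ be the dense open set of those $N$ for which
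$h^0(F\otimes N)=f(j)$, and $h^0(F\otimes N(-x))=f(j-1)$ for a general point
$x$.

For a line bundle $N$ let $F_N\subset F$ be the smallest subbundle with
$H^0(F_N\otimes N)=H^0(F\otimes N)$. Evaluation at a general point shows that
for $N\in U_j$ its rank is
\[
\rho(j)=f(j)-f(j-1).
\]
We have $F_N\subset F_{N(x)}$ for every point $x$. Hence $\rho$ is a
non-decreasing function, bounded by the rank of $E$.

\begin{lemma}\label{constant}
Assume that $\rho(j)=\rho(j+1)>0$. Then $F$ has a subbundle $F_0$ of rank
$\rho(j)$ with $\deg F_0=f(j)-j\rho(j)$.
\end{lemma}

\begin{proof}
If $N$ and $N(x-y)$ lie in $U_j$ and $N(x)$ lies in $U_{j+1}$, then
$F_N=F_{N(x)}=F_{N(x-y)}$, as the ranks agree. The map
\[
J_j\times Y^{2h}\ra J_j\times J_j,\qquad
(N,x_1,y_1,\dots,x_h,y_h)\longmapsto
\Bigl(N,\,N\bigl(\textstyle\sum_i(x_i-y_i)\bigr)\Bigr)
\]
is dominant, and for a general point of the source all intermediate line
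bundles lie in $U_j$ or $U_{j+1}$. So $F_N=F_{N'}$ for a general pair $(N,N')$.
In other words, $F_N$ is a fixed subbundle $F_0$ for general $N\in J_j$.

It follows that $F_0\otimes N$ is generically generated by its sections for
general $N\in J_l$, whenever $l\geq j$. For such $N$ and a general point $x$ we
have $h^1(F_0\otimes N(-x))=h^1(F_0\otimes N)$. So the general value of
$h^1(F_0\otimes N)$ on $J_l$ is the same for all $l\geq j$. It is zero for
large $l$, and hence for $l=j$. Therefore
$f(j)=\chi(F_0\otimes N)=\deg F_0+j\rho(j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{raynaud}]
Write $\vartheta=\vartheta(E)$, so that $f(\vartheta)=0$ and
$\rho(\vartheta+1)\geq1$. Let $i\geq1$ be the least integer with
$\rho(\vartheta+i)=\rho(\vartheta+i+1)$, and call this common value $n$. Then
$\rho(\vartheta+l)\geq l$ for $1\leq l\leq i$, and in particular $i\leq n$. The
subbundle given by Lemma \ref{constant} for $j=\vartheta+i$ satisfies
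\[
-\deg F_0=n\vartheta+\sum_{l=1}^i\bigl(n-\rho(\vartheta+l)\bigr)
\leq n\vartheta+\binom n2 .
\]
Thus $F_0^\vee$ is a quotient of $E$ of slope at most
$\vartheta+\frac12(n-1)$, where $n\leq\rk E$.
\end{proof}

\end{document}
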